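\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\LRM}{\mathcal{L}_{[R,M]}}
\newcommand{\Lone}{\mathbf{L}^1}
\newcommand{\Wone}{\mathbf{W}^{1,1}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the compactness estimates\\ for Hamilton-Jacobi equations depending on space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_T$ be the solution operator of $u_t+H(x,\nabla_{\!x}u)=0$ on $\R^N$, with $H$ convex and coercive in the gradient variable. Ancona, Cannarsa and Nguyen proved that $S_T$ maps bounded sets of compactly supported Lipschitz data to sets whose $\varepsilon$-entropy in $\Wone$ is at most of order $1/\varepsilon^N$, and that this order is attained for small $T$. We give a short, self-contained proof under the same hypotheses. The controllability theorem and the semiconvexity estimates behind the original lower bound are replaced by one inequality, which is read off from the Hamiltonian flow: on smooth data and for short times, $S_T$ shrinks the $\Lone$ distance between gradients by at most a factor $2^{N+1}$. The resulting upper and lower constants are both of order $1/T^N$ as $T\to0$. An example shows that the lower bound can fail for large $T$.
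\end{abstract}

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{HJ}
u_t+H\big(x,\nabla_{\!x}u\big)=0,\qquad u(0,\cdot)=u_0,\qquad\quad t\geq0,\quad x\in\R^N,
\end{equation}
with solutions understood in the viscosity sense of Crandall and Lions~\cite{CL}. When $H$ is convex in its second argument, the solution at time $T>0$ is the value function
\begin{equation}\label{value}
S_Tu_0(x)=\min\big\{u_0(\xi(0))+J(\xi)\ \big|\ \xi(T)=x\big\},\qquad
J(\xi)\doteq\int_0^TL(\xi(s),\dot\xi(s))\,ds.
\end{equation}
Here $\xi$ ranges over absolutely continuous arcs, and $L(x,q)=\sup_p\{\langle p,q\rangle-H(x,p)\}$. The map $S_T$ turns Lipschitz functions into locally semiconcave ones. It therefore has a compactifying effect, in the $\Wone_{loc}$ topology, on the sets of data
\[
\LRM\doteq\Big\{u_0\in\Lip(\R^N)\ \big|\ \mathrm{supp}(u_0)\subset[-R,R]^N,\ \Lip[u_0]\leq M\Big\}.
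\]
Lax~\cite{Lax} proposed to measure effects of this kind by the following quantity~\cite{KT}, as a benchmark for the resolution of numerical schemes.

\begin{definition}
The $\varepsilon$-entropy $\mathcal H_\varepsilon(E\,|\,X)$ of a subset $E$ of a metric space $X$ is the base~$2$ logarithm of the least number of sets of diameter at most $2\varepsilon$ needed to cover $E$.
\end{definition}

For convex scalar conservation laws, upper and lower entropy bounds are due to De Lellis and Golse~\cite{DLG} and to Ancona, Glass and Nguyen~\cite{AGN}, respectively. Ancona, Cannarsa and Nguyen treated~\eqref{HJ}, first for $H=H(p)$ in~\cite{ACN1} and then for $H=H(x,p)$ in~\cite{ACN2}. Later work covers directionally convex Hamiltonians $H(p)$~\cite{BDN} and finite difference schemes~\cite{ABC}. All the lower bounds in these papers rest on a controllability result, which says that every profile in a suitable class is attained at time $T$.

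We work under the \textbf{Standing Assumptions} of~\cite{ACN2}:
\begin{itemize}
\item[{\bf(H1)}] $H\in C^2(\R^N\times\R^N)$, the matrix $D^2_pH(x,p)$ is everywhere positive definite, and for each $x$ one has $H(x,p)/|p|\to+\infty$ as $|p|\to\infty$.
\item[{\bf(H2)}] There are $c_1,c_3,c_4,c_5\geq0$, $c_2>0$ and $\alpha>1$ such that, at every point $(x,p)$,
\[
H\geq-c_1(1+|x|),\qquad
\langle p,D_pH\rangle-H\geq c_2|D_pH|^\alpha-c_3,\qquad
|D_xH|\leq c_4|D_pH|^\alpha+c_5.
\]
\end{itemize}
Our purpose is to give a short proof of the main theorem of~\cite{ACN2}, in the following form.

\begin{theorem}\label{main}
Assume {\bf(H1)-(H2)} and let $R,M>0$.
\begin{enumerate}
\item[(i)] For every $T>0$ and all sufficiently small $\varepsilon>0$,
\[
\mathcal H_\varepsilon\Big(S_T(\LRM)-S_T0\ \big|\ \Wone(\R^N)\Big)\leq\frac{\Gamma^+}{\varepsilon^N},\qquad
\Gamma^+\doteq2N\Big(6N^2(1+l_T)(\mu_T+\kappa_Tl_T)(2l_T)^N\Big)^{\!N},
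\]
where $l_T,\mu_T,\kappa_T$ are given by~\eqref{l-def} and~\eqref{mu-def}.
\item[(ii)] There is $\tau>0$, depending only on $H,R,M,N$, such that for every $0<T\leq\tau$ and all sufficiently small $\varepsilon>0$,
\[
\mathcal H_\varepsilon\Big(S_T(\LRM)-S_T0\ \big|\ \Wone(\R^N)\Big)\geq\frac{\Gamma^-}{\varepsilon^N},\qquad
\Gamma^-\doteq\frac1{8\ln2}\bigg(\frac{\gamma_N\,\tau\,R^{N+1}}{16\,T}\bigg)^{\!N},
\]
where $\gamma_N>0$ depends only on $N$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-main}
Let $\omega_N$ be the volume of the unit ball. In~\cite[Theorem 1]{ACN2} the upper and lower constants are
\begin{equation}\label{old}
\omega_N^N\Big(4N\big(1+\mu_T+(\kappa_T+1)l_T\big)\Big)^{\!4N^2}
\qquad\text{and}\qquad
\frac1{8\ln2}\bigg(\frac{K\,\omega_N\,(R/12)^{N+1}}{48(N+1)\,2^{N+1}}\bigg)^{\!N},
\end{equation}
with $K$ independent of $T$. Theorem~\ref{main} implies both bounds, as we check in Remarks~\ref{rem-upper} and~\ref{rem-lower}. Moreover, $\Gamma^+$ and $\Gamma^-$ are both of order $1/T^N$ as $T\to0$, so the dependence on time is sharp in that limit.
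\end{remark}

The main simplification concerns (ii). To reach a prescribed profile, the proof in~\cite{ACN2} shows that semiconvexity propagates, solves the equation backwards in time, and then modifies the resulting datum on nested regions to make its support compact. An entropy bound, however, only needs many solutions that are far apart, and their shape is irrelevant. We therefore place the test functions at time~$0$, where the constraints on the support and the Lipschitz constant are immediate, and prove that
\[
\|\nabla u_0-\nabla v_0\|_{\Lone}\leq2^{N+1}\,\|\nabla S_Tu_0-\nabla S_Tv_0\|_{\Lone}
\]
for data whose Hessians are bounded by $\tau/T$. This holds because the initial gradient is recovered from the final one by the backward Hamiltonian flow, which is close to the identity. The transport of gradient graphs by this flow is the classical method of characteristics (see e.g.~\cite{B}). What is new here is its use, through the above inequality, in place of controllability. The bump functions and the counting argument that finish the proof are standard, and were used in~\cite{AGN,ACN1}.

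For (i) we keep the strategy of~\cite{ACN1,ACN2} and shorten its execution. The a-priori bounds are a condensed version of those in~\cite[Section 3.1]{ACN2}. The entropy of semiconcave functions, which~\cite{ACN2} takes from~\cite{ACN1}, is estimated here in full. Counting monotone step functions goes back to~\cite{DLG,ACN1}. In place of the theory of monotone multifunctions used in~\cite{ACN1}, we only need the familiar fact that a nonnegative matrix is controlled by its trace (compare~\cite{BDN}).

No result of~\cite{ACN1,ACN2} is used. Besides textbook analysis, we rely only on the classical existence and regularity of minimizers and on Hoeffding's inequality.

Section~\ref{sec-prelim} recalls the facts we need about minimizers. Section~\ref{sec-upper} proves Theorem~\ref{main}-(i). Section~\ref{sec-lower} proves Theorem~\ref{main}-(ii), and ends with an example in which the entropy vanishes for large~$T$. The example gives a negative answer to the question on global in time controllability raised in~\cite[Section 4.1]{ACN2}.

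\section{Notation and preliminaries}\label{sec-prelim}

Throughout the paper {\bf(H1)-(H2)} are in force and $R,M>0$ are fixed. We use the following notation:
\begin{itemize}
\item $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm of a matrix;
\item $\|w\|_{\Wone}=\|w\|_{\Lone}+\|\nabla w\|_{\Lone}$, where norms are taken over $\R^N$ unless a domain is shown;
\item $Q=[-R,R]^N$.
\end{itemize}
Every $u_0\in\LRM$ vanishes outside the interior of $Q$ and satisfies $|u_0|\leq MR$.

By {\bf(H1)}, the Lagrangian $L$ is of class $C^2$ with $D^2_qL>0$. The relations $q=D_pH(x,p)$ and $p=D_qL(x,q)$ are equivalent, and they imply $L=\langle p,q\rangle-H$ and $D_xL=-D_xH$ (see~\cite[Appendix A.2]{CS}). Thus {\bf(H2)} becomes
\begin{equation}\label{L}
L(x,0)\leq c_1(1+|x|),\qquad L(x,q)\geq c_2|q|^\alpha-c_3,\qquad|D_xL(x,q)|\leq c_4|q|^\alpha+c_5.
\end{equation}
The next statement is classical. See~\cite[Chapter 6]{CS}, and~\cite{CV} for the regularity of minimizers of autonomous problems.

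\begin{theorem}\label{tonelli}
Let $u_0$ be bounded and Lipschitz, and let $T>0$. The minimum in~\eqref{value} is attained for every $x$, and $S_Tu_0$ is continuous. Every minimizer $\xi$ is of class $C^2$, and together with its dual arc $p\doteq D_qL(\xi,\dot\xi)$ it solves
\begin{equation}\label{ham}
\dot\xi=D_pH(\xi,p),\qquad\dot p=-D_xH(\xi,p)=D_xL(\xi,\dot\xi).
\end{equation}
\end{theorem}

For affine $\eta:[0,T]\to\R^N$, the first variation of $J$ at a minimizer is $\langle p(T),\eta(T)\rangle-\langle p(0),\eta(0)\rangle$, by~\eqref{ham}. Testing~\eqref{value} with $\xi+\eta$, for $\eta(s)=(1-s/T)z$ and for $\eta(s)=sz/T$, we get
\[
u_0(\xi(0)+z)\geq u_0(\xi(0))+\langle p(0),z\rangle+o(|z|),\qquad
S_Tu_0(x+z)\leq S_Tu_0(x)+\langle p(T),z\rangle+o(|z|).
\]
Hence
\begin{equation}\label{ends}
|p(0)|\leq\Lip[u_0],\qquad p(0)=\nabla u_0(\xi(0)),\qquad p(T)=\nabla S_Tu_0(x),
\end{equation}
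where each identity holds whenever the gradient in it exists.

\section{Upper compactness estimates}\label{sec-upper}

\subsection{A-priori bounds}

For $T>0$ set
\begin{equation}\label{l-def}
\begin{gathered}
a_T\doteq\frac{MR+(c_1+c_3)T}{1+c_1T}+T\bigg(\frac{2(1+c_1T)}{c_2}\bigg)^{\!\frac1{\alpha-1}},\qquad
l_T\doteq2a_T+2\sqrt N R,\\
\rho_T\doteq a_T+\frac32\,l_T,\qquad
P_T\doteq M+c_5T+\frac{c_4}{c_2}\Big(2MR+(c_1+c_3)T+c_1Tl_T\Big).
\end{gathered}
\end{equation}
Let $B_T$ be the closed ball of radius $l_T$ centered at the origin, and consider the compact sets
\[
\mathcal K_T\doteq\big\{(x,p)\ \big|\ |x|\leq\rho_T,\ |p|\leq P_T\big\},\qquad
\mathcal K_T'\doteq\big\{(x,D_pH(x,p))\ \big|\ (x,p)\in\mathcal K_T\big\}.
\]
Let $\beta_T$ be the largest value taken by $\|D^2_{xx}L\|$, $\|D^2_{xq}L\|$, $\|D^2_{qq}L\|$ on $\mathcal K_T'$, and set
\begin{equation}\label{mu-def}
\mu_T\doteq M+T\max_{\mathcal K_T'}|D_xL|,\qquad\kappa_T\doteq\beta_T\Big(\frac T3+1+\frac1T\Big).
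\end{equation}
For $T\leq1$ the quantities in~\eqref{l-def} are bounded. Hence so are $\mu_T$ and $T\kappa_T$, and $\Gamma^+=O(1/T^N)$ as $T\to0$.

\begin{proposition}\label{apriori}
Let $u_0\in\LRM$ and $T>0$.
\begin{enumerate}
\item[(i)] If $|x|\geq l_T$, then $S_Tu_0(x)=S_T0(x)$.
\item[(ii)] If $x\in B_T$ and $\xi$ is a minimizer in~\eqref{value}, then $(\xi(s),p(s))\in\mathcal K_T$ for all $s\in[0,T]$.
\item[(iii)] On $B_T$, the function $S_Tu_0$ is $\mu_T$-Lipschitz and $\frac{\kappa_T}2|x|^2-S_Tu_0(x)$ is convex.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf1.} Let $\xi$ be a minimizer ending at $x$. Comparison with the constant arc gives $J(\xi)\leq2MR+TL(x,0)$. By~\eqref{L},
\begin{equation}\label{action}
c_2\int_0^T|\dot\xi|^\alpha ds\leq2MR+(c_1+c_3)T+c_1T|x|.
\end{equation}
Integrating the inequality $|\dot\xi|\leq\delta|\dot\xi|^\alpha+\delta^{-1/(\alpha-1)}$, with $\delta=c_2/(2+2c_1T)$, we obtain
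\begin{equation}\label{displ}
|\xi(s)-x|\leq a_T+\frac{|x|}2\qquad\forall\,s\in[0,T].
\end{equation}
If $|x|\geq l_T$, this gives $|\xi(0)|\geq\sqrt NR$, so $u_0(\xi(0))=0$ and $S_Tu_0(x)=J(\xi)\geq S_T0(x)$. A minimizer for the zero datum also satisfies~\eqref{displ}, which gives the opposite inequality. This proves (i).

{\bf2.} Let $x\in B_T$. Then $|\xi|\leq\rho_T$ by~\eqref{displ}. By~\eqref{ham} and~\eqref{ends},
\[
|p(s)|\leq M+\int_0^T|D_xL(\xi,\dot\xi)|\,ds,
\]
and the right-hand side is at most $P_T$ by~\eqref{L} and~\eqref{action}. This proves (ii). In particular $(\xi,\dot\xi)$ stays in $\mathcal K'_T$, so the same inequality yields $|p(T)|\leq\mu_T$.

{\bf3.} Using the arcs $\xi(s)\pm sz/T$ as competitors at $x\pm z$, and expanding $L$ to second order, we find
\[
S_Tu_0(x+z)+S_Tu_0(x-z)-2S_Tu_0(x)\leq\beta_T|z|^2\int_0^T\frac{(s+1)^2}{T^2}\,ds+o(|z|^2)=\kappa_T|z|^2+o(|z|^2).
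\]
So the second differences of the continuous function $\frac{\kappa_T}2|x|^2-S_Tu_0(x)$ are bounded below by $o(|z|^2)$ at each point of $B_T$. By Schwarz's criterion this function is convex on $B_T$. Therefore $S_Tu_0$ is locally Lipschitz in the interior of $B_T$, and $|\nabla S_Tu_0|\leq\mu_T$ a.e.\ by~\eqref{ends} and step~2. This proves (iii).
\end{proof}

\subsection{Counting gradients of convex functions}

\begin{lemma}\label{count}
Let $l,A>0$, let $D=[-l,l]^N$, and let $n\geq1$ be an integer. The convex $A$-Lipschitz functions on $\R^N$ can be divided into at most $4^{Nn^N}$ classes, so that any $f,g$ in the same class satisfy
\[
\sum_{i=1}^N\|\partial_if-\partial_ig\|_{\Lone(D)}\leq\frac{6N^2A\,(2l)^N}{n}.
\]
\end{lemma}

\begin{proof}
Divide $D$ into $n^N$ cubes of side $h=2l/n$. Let $m_if$ be the step function that equals, on each cube, the mean of $\partial_if$ over that cube. Suppose first that $f$ is smooth. Convexity gives $2|\partial_{ij}f|\leq\partial_{ii}f+\partial_{jj}f$. Poincar\'e's inequality on each cube, followed by the divergence theorem on $D$, yields
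\begin{equation}\label{approx}
\sum_i\|\partial_if-m_if\|_{\Lone(D)}\leq h\sum_{i,j}\int_D|\partial_{ij}f|\leq hN\int_D\Delta f\leq hN\cdot2NA(2l)^{N-1}=\frac{2N^2A\,(2l)^N}n.
\end{equation}
By mollification, the resulting bound holds for every convex $A$-Lipschitz $f$.

Put $f$ and $g$ in the same class if they have the same step functions
\[
k_if\doteq\Big\lfloor\frac n{2A}\,(m_if+A)\Big\rfloor\in\{0,\dots,n\},\qquad i=1,\dots,N.
\]
In that case $|m_if-m_ig|\leq2A/n$, and~\eqref{approx} bounds the sum in the statement by $(4N^2+2N)A(2l)^N/n$.

Since $\partial_if$ is nondecreasing in $x_i$, so is $k_if$. On each of the $n^{N-1}$ rows of cubes parallel to the $i$-th axis, there are thus at most $\binom{2n}n\leq4^n$ possibilities for $k_if$. Hence there are at most $4^{Nn^N}$ classes.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}-(i)}

Let $l=l_T$ and $A=\mu_T+\kappa_Tl_T$. For $u_0\in\LRM$, the function $f(x)=\frac{\kappa_T}2|x|^2-S_Tu_0(x)$ is convex and $A$-Lipschitz on $B_T$, by Proposition~\ref{apriori}-(iii). The formula $x\mapsto\min_{y\in B_T}\{f(y)+A|x-y|\}$ extends it to $\R^N$ with the same two properties.

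Suppose that $u_0,v_0$ give functions $f,g$ in the same class of Lemma~\ref{count}. The difference $w=S_Tu_0-S_Tv_0$ equals $g-f$ on $B_T\subset D$, and vanishes for $|x|\geq l$ by Proposition~\ref{apriori}-(i). Integration along the first variable gives $\|w\|_{\Lone}\leq l\,\|\partial_1w\|_{\Lone}$. Hence
\[
\|w\|_{\Wone}\leq\frac{2C}n,\qquad C\doteq3N^2(1+l)A\,(2l)^N.
\]
For $\varepsilon\leq C$ take $n=\lceil C/\varepsilon\rceil\leq2C/\varepsilon$. The classes then cover $S_T(\LRM)-S_T0$ by sets of diameter at most $2\varepsilon$. The entropy is therefore at most $2Nn^N\leq2N(2C/\varepsilon)^N=\Gamma^+/\varepsilon^N$. \qed

\begin{remark}\label{rem-upper}
We check that $\Gamma^+$ does not exceed the first constant in~\eqref{old}. Let $Z=1+\mu_T+(\kappa_T+1)l_T$. Since $2N\leq2^N$ and $\omega_N\geq(2/N)^N$,
\[
(\Gamma^+)^{1/N}\leq12N^2\,2^NZ^{N+2}\leq2^N(4N)^{3N}Z^{4N}\leq\omega_N(4NZ)^{4N}.
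\]
Moreover, our $l_T,\mu_T,\kappa_T$ are no larger than those of~\cite[Section 3.3]{ACN2}. There, $l_T$ is given by~\eqref{l-def} with $\sqrt NMR$ in place of $MR$. The other two are given by~\eqref{mu-def}, with an extra factor $2$ in the second term of $\mu_T$, and with suprema of derivatives of $L$ taken over sets containing
\[
\Big\{|x|\leq\rho_T,\ |q|\leq\max\big\{b_1,(1+b_2)^{\frac1{\alpha-1}}\big\}\Big\},\qquad
b_1=\frac{c_3+c_1(1+\rho_T)}{c_2},\quad b_2=\frac{P_T}{c_2}.
\]
This set contains $\mathcal K_T'$. Indeed, on $\mathcal K'_T$ we have $c_2|q|^\alpha-c_3\leq L(x,q)\leq L(x,0)+P_T|q|$ by convexity, and so $|q|^\alpha\leq b_1+b_2|q|$.
\end{remark}

\section{Lower compactness estimates}\label{sec-lower}

\subsection{A backward stability estimate}

The sets $\mathcal K_T$, $0<T\leq1$, all lie in one compact set $\mathcal K\subset\R^{2N}$. Fix a compactly supported $C^1$ vector field $V$ that equals $(D_pH,-D_xH)$ on $\mathcal K$, and let $\Phi_t$ be its flow. Choose $\Lambda\geq1$ with $|V|\leq\Lambda R$ and $\|DV\|\leq\Lambda$, and set
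\[
\tau\doteq\frac1{8\Lambda}.
\]
For $0<T\leq\tau$, Gronwall's lemma gives
\begin{equation}\label{flow}
\|D\Phi_{\pm T}-I\|\leq e^{\Lambda T}-1\leq\theta\doteq\frac T{4\tau},\qquad|\Phi_T-\mathrm{Id}|\leq R.
\end{equation}

\begin{proposition}\label{stability}
Let $0<T\leq\tau$. If $u_0,v_0\in\LRM$ are of class $C^2$, with $\|D^2u_0\|,\|D^2v_0\|\leq K\doteq\tau/T$ everywhere, then
\[
\|\nabla u_0-\nabla v_0\|_{\Lone}\leq2^{N+1}\,\|\nabla S_Tu_0-\nabla S_Tv_0\|_{\Lone}.
\]
\end{proposition}

\begin{proof}
{\bf1.} Let $F(y)$ be the position component of $\Phi_T(y,\nabla u_0(y))$. Since $\theta\leq\frac14$ and $K\theta=\frac14$, \eqref{flow} gives $\|DF-I\|\leq\theta(1+K)\leq\frac12$. Thus $F$ is a diffeomorphism of $\R^N$ with $|\det DF|\geq2^{-N}$. Also $F(Q)\subset B_T$, because $|F(y)-y|\leq R$ and $l_T\geq2\sqrt NR$.

{\bf2.} At almost every $x\in B_T$ the gradients $p=\nabla S_Tu_0(x)$ and $p'=\nabla S_Tv_0(x)$ exist. For such an $x$, take minimizers in~\eqref{value} for $u_0$ and for $v_0$, and call $y,y'$ their initial points. Together with their dual arcs they stay in $\mathcal K$, by Proposition~\ref{apriori}-(ii), so they are orbits of~$V$. By~\eqref{ends},
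\[
\big(y,\nabla u_0(y)\big)=\Phi_{-T}(x,p),\qquad\big(y',\nabla v_0(y')\big)=\Phi_{-T}(x,p').
\]
The first identity shows that $y=F^{-1}(x)$. Subtracting the two, and using that $\Phi_{-T}-\mathrm{Id}$ is $\theta$-Lipschitz, we get
\[
|y-y'|\leq\theta\,|p-p'|,\qquad|\nabla u_0(y)-\nabla v_0(y')|\leq(1+\theta)\,|p-p'|.
\]
As $\nabla v_0$ is $K$-Lipschitz, it follows that $|\nabla u_0(y)-\nabla v_0(y)|\leq(1+\theta+K\theta)|p-p'|\leq2|p-p'|$.

{\bf3.} Both data are supported in $Q$. The change of variables $x=F(y)$ now gives
\[
\int_Q|\nabla u_0-\nabla v_0|\,dy\leq2^N\int_{F(Q)}|\nabla u_0-\nabla v_0|\big(F^{-1}(x)\big)\,dx\leq2^{N+1}\int_{B_T}|\nabla S_Tu_0-\nabla S_Tv_0|\,dx.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}-(ii)}

Fix a nonzero $\phi\in C_c^\infty(\,]0,1[^N)$ with $\|D^2\phi\|\leq1$, so that $|\nabla\phi|\leq1$. Set $\gamma_N\doteq\|\nabla\phi\|_{\Lone}$. Given $0<T\leq\tau$ and a small $\varepsilon>0$, let
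\[
K=\frac\tau T,\qquad n=\bigg\lfloor\frac{\gamma_NKR^{N+1}}{8\varepsilon}\bigg\rfloor,\qquad h=\frac{2R}n,\qquad m=n^N.
\]
We take $\varepsilon$ so small that $n\geq1$ and $Kh\leq M$. Divide $Q$ into $m$ cubes $y_j+[0,h]^N$, and define
\[
u_\sigma(y)\doteq Kh^2\sum_{j=1}^m\sigma_j\,\phi\Big(\frac{y-y_j}h\Big),\qquad\sigma\in\{0,1\}^m.
\]
The summands have disjoint supports. Hence $u_\sigma\in\LRM$ and $\|D^2u_\sigma\|\leq K$. Let $d(\sigma,\sigma')$ be the number of entries in which $\sigma$ and $\sigma'$ differ. By Proposition~\ref{stability},
\[
\gamma_NKh^{N+1}d(\sigma,\sigma')=\|\nabla u_\sigma-\nabla u_{\sigma'}\|_{\Lone}\leq2^{N+1}\|S_Tu_\sigma-S_Tu_{\sigma'}\|_{\Wone}.
\]
So, if $S_Tu_\sigma-S_T0$ and $S_Tu_{\sigma'}-S_T0$ lie in a set of diameter at most $2\varepsilon$, then
\[
d(\sigma,\sigma')\leq\frac{2\varepsilon\,n^{N+1}}{\gamma_NKR^{N+1}}\leq\frac m4.
\]
By Hoeffding's inequality~\cite{H}, $m$ fair coin tosses show at most $m/4$ heads with probability at most $e^{-m/8}$. Each such set therefore accounts for at most $2^me^{-m/8}$ of the $2^m$ vectors $\sigma$, and a cover needs at least $e^{m/8}$ sets. Since $n\geq\gamma_NKR^{N+1}/(16\varepsilon)$, the entropy is at least $n^N/(8\ln2)\geq\Gamma^-/\varepsilon^N$. \qed

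\begin{remark}\label{rem-lower}
For any prescribed $K>0$, the constant $\Gamma^-$ is at least the second constant in~\eqref{old} whenever
\[
T\leq\tau\cdot\min\bigg\{1,\ \frac{3(N+1)\,24^{N+1}\gamma_N}{K\,\omega_N}\bigg\}.
\]
In~\cite{ACN2}, $K$ is a semiconcavity constant of $S_t0$ near the origin for small $t$. The time threshold there has no explicit value: it is fixed by finitely many smallness requirements, and may be decreased freely. Taking that $K$ above gives~\cite[Theorem 1-(ii)]{ACN2}.
\end{remark}

\subsection{Failure of the lower bound for large times}

The following example is not needed for Theorem~\ref{main}. It shows that the restriction on $T$ in part (ii) cannot be removed. It also rules out a general controllability result valid for all times, since only one profile is reachable. Other phenomena caused by the dependence of $H$ on $x$ are studied in~\cite{CPS}.

\begin{proposition}
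Let $H(x,p)=\frac12|p|^2-W(|x|)$, with $W(r)=1/(1+r^2)$. Then {\bf(H1)-(H2)} hold, and for all $R,M>0$ one has $S_T(\LRM)=\{S_T0\}$ for every sufficiently large $T$.
\end{proposition}

\begin{proof}
The assumptions hold with $\alpha=2$, $c_1=c_5=1$, $c_2=\frac12$, $c_3=c_4=0$, and $L(x,q)=\frac12|q|^2+W(|x|)$. A straight arc with speed $v$ has action at most $Tv^2/2+\pi/v$. Taking $v=T^{-1/3}$ gives $S_T0\leq4T^{1/3}$ on $\R^N$. By monotone convergence,
\[
G(r)\doteq\int_{\sqrt NR}^r\sqrt{2\big(W(s)-W(r)\big)}\,ds\longrightarrow\infty\qquad\text{as }r\to\infty.
\]
Fix $r_0>\sqrt NR$ with $G>MR$ on $[r_0,\infty[$, and let $T$ be so large that $TW(r_0)>4T^{1/3}+MR$. We claim that every arc with $\xi(0)\in Q$ and $\xi(T)=x$ satisfies
\begin{equation}\label{costly}
J(\xi)>S_T0(x)+MR.
\end{equation}
We may assume $J(\xi)<\infty$. Let $r=|\xi(t_0)|$ be the maximum of $|\xi|$. If $r<r_0$, then $J(\xi)\geq TW(r_0)$ and~\eqref{costly} follows. If $r\geq r_0$, replace $\xi$ on $[0,t_0]$ by the constant $\xi(t_0)$. The new arc still ends at $x$, and the action decreases by
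\[
\int_0^{t_0}\Big(\tfrac12|\dot\xi|^2+W(|\xi|)-W(r)\Big)ds\geq\int_0^{t_0}\sqrt{2\big(W(|\xi|)-W(r)\big)}\,|\dot\xi|\,ds\geq G(r)>MR.
\]
This proves~\eqref{costly}.

Now let $u_0\in\LRM$. By~\eqref{costly}, arcs starting in $Q$ cost more than $S_T0(x)$, both for $u_0$ and for the zero datum. All other arcs have the same cost for the two data. Hence $S_Tu_0(x)=S_T0(x)$.
\end{proof}

\end{document}
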